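\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[A short proof of rigidity for Robin torsion]{A Short Proof of Rigidity for Robin Torsion\\ in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35N25, 35B50, 49Q10, 35J25}
\keywords{Robin torsional rigidity, stationary domains, overdetermined problems,
harmonic functions, Hopf's lemma}

\begin{document}

\begin{abstract}
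Li and Yang recently showed that disks are the only bounded simply connected
$C^{2,\alpha}$ planar domains that are stationary for Robin torsional rigidity at
fixed area. We give a one-page proof of their theorem, for every positive Robin
parameter. The torsion function determines a holomorphic function $f$, and
stationarity gives an explicit formula for the boundary values of the harmonic
function $\operatorname{Re}\int zf^2\,dz$. For a suitable choice of origin, this
function has a nonnegative outward normal derivative at a point where it is
minimal. By Hopf's lemma it is constant, and the boundary is a circle centered at
that origin. A variant of the argument gives the same rigidity for the first Robin
eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix $\beta>0$ and a bounded Lipschitz domain $\Omega\subset\R^n$ with outward unit
normal $\nu$. The problem
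\begin{equation}\label{eq:state}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u_\nu+\beta u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
has exactly one weak solution, called the Robin torsion function. Its integral
$T_\beta(\Omega)=\int_\Omega u\,dx$ is the Robin torsional rigidity. At fixed
volume, $T_\beta$ is largest for balls, as proved by Bucur and
Giacomini~\cite{BG}; see also Alvino, Nitsch, and Trombetti~\cite{ANT}. Bandle and
Wagner~\cite{BW} asked whether balls are also the only \emph{stationary} domains,
that is, the only ones at which the first variation of $T_\beta$ vanishes for all
deformations preserving volume to first order. The history of this question is
described in \cite[Section~1]{LY}.

With a Dirichlet condition in place of the Robin condition, the answer is given by
Serrin's theorem~\cite{Serrin}, which has a second classical proof due to
Weinberger~\cite{Weinberger}. Both proofs rely on the constancy of $u$ and
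$|\nabla u|$ on the boundary. In the Robin problem neither quantity is known to be
constant, and the stationarity condition involves the curvature.

We work in the plane, identified with $\C$. Let $\Omega$ be a bounded simply
connected $C^{2,\alpha}$ domain, so that $\partial\Omega$ is a single closed curve.
We traverse it counterclockwise with arclength $s$. The unit tangent is then
$\tau=i\nu$, and the curvature $\kappa$ is defined by $\partial_s\nu=\kappa\tau$.
A subscript $s$ denotes differentiation along $\partial\Omega$. By the
first-variation formula in \cite{BW}, $\Omega$ is stationary exactly when, for some
constant $C\in\R$, there is a solution of
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u_\nu+\beta u=0&\text{on }\partial\Omega,\\
-\beta^2u^2+\dfrac12|\nabla u|^2+\dfrac\beta2\kappa u^2-u=C&\text{on }\partial\Omega.
\end{cases}
\end{equation}

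The purpose of this paper is to give a short proof of the following theorem of Li
and Yang \cite[Theorem~1.1]{LY}.

\begin{theorem}\label{thm:main}
Suppose that $\beta>0$, $0<\alpha<1$, and that $\Omega\subset\R^2$ is a nonempty,
bounded, simply connected domain of class $C^{2,\alpha}$. There exist $C\in\R$ and
$u\in C^{2,\alpha}(\overline\Omega)$ satisfying \eqref{eq:system} if and only if
$\Omega$ is a disk.
\end{theorem}

The earlier results of Gavitone and Molinarolo~\cite{GM} and of Barbato and
Molinarolo~\cite{BM} hold in every dimension, but they assume a lower bound on the
principal curvatures and a condition on $C$. Li and Yang removed both assumptions
for simply connected planar domains. They integrate the stress tensor twice to
obtain an Airy function $W$, and introduce the envelope
\begin{equation}\label{eq:envelope}
b=W+\min_{v\in\R^2}\Bigl\{\frac14|v|^4+(u+C)|v|^2-2v\cdot\nabla W\Bigr\}.
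\end{equation}
Most of their work goes into showing that $b$ is superharmonic. This requires a
study of the minimizer, a computation of $\Delta b$ through the root of a cubic
equation, and a viscosity argument at the critical points of $W$.

The proof below has two steps. First, since $h=u+|z|^2/4$ is harmonic, the function
\[
H=\operatorname{Re}\int z\,(h_x-ih_y)^2\,dz
\]
is harmonic as well, wherever the origin is placed. The boundary conditions in
\eqref{eq:system} allow us to integrate $H_s$ in closed form
(Lemma~\ref{lem:primitive}). Second, we place the origin by minimizing a polynomial
in two real variables. Then $H$ is minimal at a boundary point where $H_\nu\ge0$,
and Hopf's lemma finishes the proof.

We owe to \cite{LY} the polynomial, the use of concavity to reach a boundary point
where $u_s=0$, and the final application of Hopf's lemma. The new point is that the
pointwise minimization in \eqref{eq:envelope} can be replaced by a single choice of
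origin, after which the relevant function is the real part of a holomorphic one.
The Airy function, the envelope, its Laplacian, and viscosity solutions are no
longer needed. Remark~\ref{rem:comparison} gives the exact relation between $H$ and
$b$. The differential $z(h_x-ih_y)^2\,dz$ itself is classical: it is the integrand
in Blasius's formula for the moment in plane potential flow~\cite{MT}, and it is the
complex form of the Pohozaev vector field of $h$.

The same scheme shows that disks are the only simply connected planar domains that
are stationary for the first Robin eigenvalue (Theorem~\ref{thm:eigenvalue}). The
semilinear result \cite[Theorem~6.1]{LY} requires a nonincreasing source term and
does not cover this case.

\textbf{Organization.}
Sections~\ref{sec:primitive} and~\ref{sec:rigidity} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:eigenvalue} treats the eigenvalue problem
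and is not used in that proof.

\section{A holomorphic primitive and its boundary values}\label{sec:primitive}

We write $z=x+iy$ and regard vectors as complex numbers, with a dot for the
Euclidean scalar product. Thus $\nabla w=w_x+iw_y$ for a real function $w$. On
$\partial\Omega$ we set $p=z\cdot\nu$ and $q=z\cdot\tau$, so that
\begin{equation}\label{eq:frame}
z=(p+iq)\nu,\qquad \nabla w=(w_\nu+iw_s)\nu,\qquad
(|z|^2)_s=2q,\qquad p_s=\kappa q.
\end{equation}
Because $|\nabla u|^2=u_s^2+u_\nu^2$ and $u_\nu=-\beta u$, the last line of
\eqref{eq:system} can be written as
\begin{equation}\label{eq:stationary}
u_s^2-u_\nu^2=2(u+C)-\beta\kappa u^2\qquad\text{on }\partial\Omega.
\end{equation}
Define
\begin{equation}\label{eq:F}
F(t,r)=\frac{r^4}{16}+(t+C)r^2-\beta t^2r .
\end{equation}

\begin{lemma}\label{lem:primitive}
Let $\Omega$ be as in Theorem~\ref{thm:main}, let
$u\in C^{2,\alpha}(\overline\Omega)$ solve \eqref{eq:system}, and put
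$h=u+|z|^2/4$. There is a function $H\in C^1(\overline\Omega)$, harmonic in
$\Omega$, such that
\begin{alignat}{2}
\nabla H&=\bar z\,(\nabla h)^2&\qquad&\text{in }\overline\Omega,\label{eq:gradient}\\
H&=F(u,|z|)+\beta u^2\bigl(|z|-z\cdot\nu\bigr)&&\text{on }\partial\Omega.\label{eq:trace}
\end{alignat}
\end{lemma}

\begin{proof}
Since $\Delta h=0$, the function $f=h_x-ih_y$ is holomorphic. As $\Omega$ is simply
connected, $zf^2$ has a holomorphic primitive. Its real part $H$ is harmonic and
satisfies $H_x-iH_y=zf^2$, which is the conjugate of \eqref{eq:gradient}. This
gradient is continuous up to the $C^1$ boundary, so $H\in C^1(\overline\Omega)$.

On $\partial\Omega$, \eqref{eq:frame} turns \eqref{eq:gradient} into
$H_\nu+iH_s=(p-iq)(h_\nu+ih_s)^2$. Take imaginary parts and insert
$h_\nu=u_\nu+p/2$ and $h_s=u_s+q/2$. Using $p^2+q^2=|z|^2$, and then
\eqref{eq:stationary} and the Robin condition, we get
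\begin{align*}
H_s&=2p\,h_\nu h_s+q\,(h_s^2-h_\nu^2)\\
&=\tfrac14|z|^2q+|z|^2u_s+q\,(u_s^2-u_\nu^2)+2p\,u_\nu u_s\\
&=\tfrac14|z|^2q+|z|^2u_s+2(u+C)q-\beta\kappa u^2q-2\beta p\,uu_s\\
&=\partial_s\Bigl(\tfrac1{16}|z|^4+(u+C)|z|^2-\beta u^2p\Bigr),
\end{align*}
where the last step uses \eqref{eq:frame}. The expression in parentheses is the
right-hand side of \eqref{eq:trace}. Since $\partial\Omega$ is connected,
\eqref{eq:trace} holds after a constant is added to $H$.
\end{proof}

\section{Choice of the origin and rigidity}\label{sec:rigidity}

We recall the strong maximum principle and Hopf's lemma
\cite[Theorem~3.5 and Lemma~3.4]{GT}. Let $w$ be a nonconstant $C^2$ function on a
domain $D$ with $\Delta w+B\cdot\nabla w\le0$, where $B$ is a locally bounded vector
field. Then $w>\inf_Dw$ in $D$. Suppose that the infimum is attained at
$P\in\partial D$ and that, near $P$, the boundary is $C^2$, $w$ is $C^1$ up to the
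boundary, and $B$ is bounded. Then $w_\nu(P)<0$. In this section $B=0$.

In particular, a solution $u$ of \eqref{eq:state} is minimal at a boundary point
where $\beta u=-u_\nu>0$. Hence $u>0$ on $\overline\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ solve \eqref{eq:system}, and let $m$ and $M$ be its minimum and maximum on
$\partial\Omega$. As $r\to\infty$, we have $F(t,r)\to+\infty$ uniformly for
$t\in[m,M]$. So $F$ has a minimum value $\mu$ on $[m,M]\times[0,\infty)$. For each
$r\ge0$ the function $F(\cdot,r)$ is concave, and therefore
\[
\mu=F(t_0,r_0)\qquad\text{for some }t_0\in\{m,M\}\text{ and }r_0\ge0 .
\]
Pick $P\in\partial\Omega$ with $u(P)=t_0$. Then $u_s(P)=0$. Neither
\eqref{eq:system} nor $F$ depends on the position of the origin, so we may translate
coordinates to arrange that
\[
P=r_0\,\nu(P).
\]
Let $H$ be given by Lemma~\ref{lem:primitive} in these coordinates. By
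\eqref{eq:trace},
\begin{equation}\label{eq:lower}
H-\mu=\bigl(F(u,|z|)-\mu\bigr)+\beta u^2\bigl(|z|-z\cdot\nu\bigr)
\qquad\text{on }\partial\Omega.
\end{equation}
Both terms on the right are nonnegative, and both vanish at $P$. Thus the harmonic
function $H$ attains its minimum over $\overline\Omega$ at $P$.

The vectors $\nabla u(P)$ and $P$ are real multiples of $\nu=\nu(P)$, so
$\nabla h(P)=c\nu$ for some $c\in\R$. By \eqref{eq:gradient},
\[
\nabla H(P)=r_0\bar\nu\,(c\nu)^2=r_0c^2\nu,
\qquad\text{and hence}\qquad H_\nu(P)\ge0 .
\]
Hopf's lemma now shows that $H\equiv\mu$. Since $u>0$, \eqref{eq:lower} gives
$z\cdot\nu=|z|$ on $\partial\Omega$. Consequently $(|z|^2)_s=2z\cdot\tau=0$. The
simple closed curve $\partial\Omega$ is therefore a circle centered at the origin,
and $\Omega$ is a disk.

Conversely, on the disk $\{|z|<R\}$ the function $u=(R^2-|z|^2)/4+R/(2\beta)$ solves
\eqref{eq:state}. Each term in the last line of \eqref{eq:system} is constant on the
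boundary.
\end{proof}

\begin{remark}\label{rem:comparison}
Let $H_a$ be the function of Lemma~\ref{lem:primitive} when the origin is placed at
$a$. The Airy function of \cite{LY} satisfies $\Delta W=u+C$ in $\Omega$, with $W=0$
and $\nabla W=\beta u^2\nu/4$ on $\partial\Omega$. It follows that
\[
H_a=4W-4(z-a)\cdot\nabla W+(u+C)|z-a|^2+\tfrac1{16}|z-a|^4,
\]
because the two sides are harmonic and have the same boundary values. Setting
$v=(z-a)/2$ in \eqref{eq:envelope}, we find $4b=\min_{a\in\C}H_a$. So $b$ is a
minimum of harmonic functions, which explains why it is superharmonic. The proof
above uses just one member of this family.
\end{remark}

\section{Rigidity for the first Robin eigenvalue}\label{sec:eigenvalue}

For $\beta>0$, balls minimize the first Robin eigenvalue at fixed volume, by the
theorem of Bossel~\cite{Bossel} and Daners~\cite{Daners}. A planar domain is
stationary for this eigenvalue $\lambda$ under an area constraint when its positive
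eigenfunction solves, for some $C\in\R$,
\begin{equation}\label{eq:eigen-system}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
u_\nu+\beta u=0&\text{on }\partial\Omega,\\
-\beta^2u^2+\dfrac12|\nabla u|^2+\dfrac\beta2\kappa u^2-\dfrac\lambda2u^2=C
&\text{on }\partial\Omega;
\end{cases}
\end{equation}
see \cite{BW}. We are not aware of an earlier proof of the following result.

\begin{theorem}\label{thm:eigenvalue}
Let $\Omega$ and $\beta$ be as in Theorem~\ref{thm:main}, and let $\lambda>0$. If
\eqref{eq:eigen-system} has a solution $u\in C^{2,\alpha}(\overline\Omega)$ that is
positive in $\Omega$, then $\Omega$ is a disk.
\end{theorem}

As in \cite[Section~6]{LY}, the auxiliary function is built from radial solutions of
the equation. It now satisfies an elliptic equation with a drift term.

\begin{proof}
Hopf's lemma and the Robin condition give $u>0$ on $\overline\Omega$. Let
$R\sqrt\lambda$ be the first positive zero of the Bessel function $J_0$, let
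$B_R=\{|z|<R\}$, and set
\[
\phi(r)=-\frac{d}{dr}\log J_0(\sqrt\lambda\,r),\qquad 0\le r<R .
\]
Then $\phi(r)/r$ is a smooth function of $r^2$, and $\phi(r)\to+\infty$ as $r\to R$.
Bessel's equation gives $(r\phi)'=r(\lambda+\phi^2)$. Below, $r=|z|$, and we use
$2\partial_zX=\diver X+i\curl X$ for a vector field $X$.

\smallskip\noindent
\emph{\textbf{Step 1: The auxiliary function.}}
This step is valid for any position of the origin. The field
\[
Y=\bar z(\nabla u)^2-\lambda u^2z
 =2(z\cdot\nabla u)\nabla u-\bigl(|\nabla u|^2+\lambda u^2\bigr)z
\]
satisfies $2\partial_zY=-4\lambda u\,(z\cdot\nabla u)-2\lambda u^2$, which is real.
Hence $Y=\nabla V$ for some $V\in C^1(\overline\Omega)$. On $\partial\Omega$,
\eqref{eq:eigen-system} and \eqref{eq:frame} give
\begin{align*}
V_s&=q\,(u_s^2-u_\nu^2-\lambda u^2)+2p\,u_\nu u_s\\
&=q\,(2C-\beta\kappa u^2)-2\beta p\,uu_s
=\partial_s\bigl(Cr^2-\beta u^2p\bigr).
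\end{align*}
We normalize $V$ so that $V=Cr^2-\beta u^2p$ on $\partial\Omega$. On
$\overline\Omega\cap B_R$, define
\[
H=V+r\phi(r)u^2,\qquad \xi=\nabla u+\frac{\phi(r)}{r}\,uz .
\]
The equation for $\phi$ yields
\begin{gather*}
\nabla H=Y+2r\phi\,u\nabla u+(\lambda+\phi^2)u^2z=\bar z\,\xi^2,\\
2\partial_z\xi=-\lambda u+\frac\phi r\,z\,\overline{\nabla u}+(\lambda+\phi^2)u
=\frac\phi r\,z\,\bar\xi .
\end{gather*}
Therefore
\[
\Delta H=2\partial_z(\bar z\,\xi^2)=2r\phi\,|\xi|^2=2\phi\,|\nabla H|
\qquad\text{in }\Omega\cap B_R.
\]
This has the form $\Delta H+B\cdot\nabla H=0$ with $|B|\le2|\phi|$, so the maximum
principles of Section~\ref{sec:rigidity} apply. Moreover, $H\to+\infty$ as $r\to R$,
because $V$ is bounded and $\min_{\overline\Omega}u>0$. On $\partial\Omega\cap B_R$
we have
\begin{equation}\label{eq:eigen-trace}
H=G(u,r)+\beta u^2(r-z\cdot\nu),\qquad
G(t,r):=Cr^2+t^2r\bigl(\phi(r)-\beta\bigr).
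\end{equation}

\smallskip\noindent
\emph{\textbf{Step 2: Choice of the origin.}}
Let $m$ and $M$ be the minimum and maximum of $u$ on $\partial\Omega$. Since $m>0$,
the function $G$ has a minimum value $\mu$ on $[m,M]\times[0,R)$. As $G$ is affine in
$t^2$, this value is attained at some $(t_0,r_0)$ with $t_0\in\{m,M\}$. Choose
$P\in\partial\Omega$ with $u(P)=t_0$, and place the origin so that $P=r_0\nu(P)$. By
\eqref{eq:eigen-trace}, $H\ge\mu=H(P)$ on $\partial\Omega\cap B_R$. Since $u_s(P)=0$,
we have $\xi(P)=c\nu(P)$ with $c\in\R$, and so $H_\nu(P)=r_0c^2\ge0$.

\smallskip\noindent
\emph{\textbf{Step 3: Rigidity.}}
Let $D$ be the component of $\Omega\cap B_R$ that coincides with $\Omega$ near $P$.
Then $\partial D\cap B_R\subset\partial\Omega$. Since $H\to+\infty$ as $r\to R$, the
function $H$ attains a minimum on $\overline D\cap B_R$. If $H$ were nonconstant in
$D$, this minimum would be attained on $\partial\Omega$ and would equal $H(P)$.
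Hopf's lemma would then give $H_\nu(P)<0$, contrary to Step~2. Hence $H\equiv\mu$ in
$D$. In particular $\overline D$ does not meet $\partial B_R$, so
$\partial D\subset\partial\Omega$ and $D=\Omega$. Now \eqref{eq:eigen-trace} gives
$z\cdot\nu=|z|$ on all of $\partial\Omega$. As before, $\Omega$ is a disk.
\end{proof}

\section*{Statement on the use of AI tools}
This paper, including its proofs, was written by Claude, an AI system developed by
Anthropic.

\end{document}
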